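\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\ha}{{\mathfrak h}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\ap}{{\bf a}^{\!+}}
\newcommand{\am}{{\bf a}^{\!-}}
\newcommand{\ok}{{\bf k}}
\newcommand{\oh}{{\bf h}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title[Cherednik's equations and quantum symmetric pairs]
{Solutions to Cherednik's equations\\ from quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

To every Satake diagram of symmetrizable Kac-Moody type we attach
unitary trigonometric solutions to Cherednik's Yang-Baxter equations for the
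restricted root system. They form a dynamical Weyl group of the quantum
symmetric pair, acting on the spherical part of any integrable module.
For split pairs we also find a closed formula, a ratio of two
$q$-Mehler kernels, which solves the equations on the tensor product of any two
finite dimensional modules of the generalized $q$-Onsager algebra.
As an application, Kuniba's matrix product solutions to the
$G_2$ reflection equation are characterized as intertwiners, and
commuting transfer matrices are built from the boundary vector solution.

\section{Introduction}

Cherednik \cite{Ch1,Ch2} associated with each root system a set of equations for
operators $R_i(z)$ labeled by the simple roots.
Types $A_2$ and $B_2$ give the Yang-Baxter and reflection equations in braid form.
Type $G_2$ gives
\begin{equation}\label{g2}
\begin{split}
&R_1(z_1)R_2(z_1z_2)R_1(z_1^2z_2^3)R_2(z_1z_2^2)R_1(z_1z_2^3)R_2(z_2)\\
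&=R_2(z_2)R_1(z_1z_2^3)R_2(z_1z_2^2)R_1(z_1^2z_2^3)R_2(z_1z_2)R_1(z_1).
\end{split}
\end{equation}
Kuniba \cite{Ku1} obtained two families of solutions to (\ref{g2}) as matrix
products of $q$-bosons. One is closed by a trace. The other is closed by boundary
vectors, and was derived there from a conjecture.
He also asked for commuting transfer matrices based on this equation.
Matrix product solutions to the reflection equation \cite{KP} were later
recognized as intertwiners of coideal subalgebras \cite{KOY}.
To our knowledge no description of this kind has been given for $G_2$;
see \cite[Ch.17]{Ku2}.

We approach these questions through a more general one.
The dynamical Weyl group \cite{TV,EV} inserts spectral parameters into
Lusztig's braid group action and thereby solves Cherednik's equations.
Quantum symmetric pairs \cite{Le,Ko} have a braid group action of their own,
attached to the restricted root system \cite{WZ}.
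Their dynamical Weyl group is known at $q=1$, where it is given by the Knapp-Stein
operators \cite{KS} and, for split pairs, by the algebraic construction of
Bodish and Kalmykov \cite{BK}. The latter is the work closest to ours.
Our aim is to construct it at generic $q$ for all Satake diagrams.
There are three main results.

The first concerns split pairs, whose coideal is the generalized $q$-Onsager
algebra. Take two commuting representations of it, and write the generators formally as
$y_i+y_i^{-1}$ and $y'_i+y_i'^{-1}$. Then
\begin{align}\label{master}
R_i(z)=\prod_{\epsilon,\epsilon'=\pm1}
\frac{(q_i\,y_i^{\epsilon}y_i'^{\epsilon'};q_i^2)_\infty}
{(q_iz\,y_i^{\epsilon}y_i'^{\epsilon'};q_i^2)_\infty}
\end{align}
solves Cherednik's equations for every symmetrizable Cartan matrix
(Theorem \ref{th:closed}). The representations only have to be bounded.
They need not be semisimple or come from the quantum group.

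The second concerns an arbitrary Satake diagram (Theorem \ref{th:main}).
We place a module $E$ of the quantum group between two boundaries and twist one of them by a
torus element. This produces an algebra acting on a subspace $E^\circ$, the analogue of
the $M$-invariants in the theory of real groups.
Twists related by the restricted Weyl group turn out to give equivalent
representations. The intertwiners are rational and unitary, and they obey
Cherednik's equations.

The third concerns affine types. There the translations yield commuting operators,
which also commute with the double row transfer matrices (Theorem \ref{th:tm}).

Kuniba's boundary vector solution is a special case of both constructions.
This gives its characterization, its spectrum and the transfer matrices
(Theorem \ref{th:g2}). The conjecture in \cite{Ku1} on the intertwiner of
$A_q(G_2)$ is not used.
The trace solution is characterized in Theorem \ref{th:tr}.

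Here is the plan.
Section \ref{sec:pre} sets up the equations and the Onsager algebra.
Section \ref{sec:closed} proves (\ref{master}).
Section \ref{sec:qsp} treats general symmetric pairs and
Section \ref{sec:tm} the transfer matrices.
Section \ref{sec:g2} returns to $G_2$, and
Section \ref{sec:end} summarizes what is and is not covered.

We work over $\C$ with a transcendental $q$ such that $0<|q|<1$, fix $q^{1/2}$,
and write $(z;q)_\infty=\prod_{m\ge0}(1-zq^m)$.

\section{Cherednik's equations and the Onsager algebra}\label{sec:pre}

\subsection{The equations}

Consider a root system with simple roots $\alpha_i$ and simple reflections $s_i$.
For $\gamma=\sum m_i\alpha_i$ put $z^\gamma=\prod z_i^{m_i}$.
To a word ${\bf i}=(i_1,\ldots,i_l)$ we assign
\begin{align}\label{word}
R_{\bf i}=R_{i_l}(z^{\gamma_l})\cdots R_{i_1}(z^{\gamma_1}),\qquad
\gamma_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k}).
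\end{align}
{\em Cherednik's equations} are
\begin{align}\label{ch}
R_{(i,j,i,\ldots)}=R_{(j,i,j,\ldots)}.
\end{align}
They are imposed whenever $s_is_j$ has finite order $m_{ij}$, and both words have
$m_{ij}$ letters. A solution is {\em unitary} if $R_i(z)R_i(z^{-1})=1$.
In that case $R_{\bf i}$ depends only on $w=s_{i_l}\cdots s_{i_1}$ and is denoted by $R_w$.

\subsection{Quantum groups}

Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix and
$q_i=q^{(\alpha_i,\alpha_i)/2}$.
Let $U$ be the quantum group generated by $e_i,f_i,k_i^{\pm1}$, with the $q$-Serre relations,
antipode $S$ and coproduct
\begin{align*}
\Delta e_i=e_i\otimes1+k_i\otimes e_i,\qquad
\Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i,\qquad
\Delta k_i=k_i\otimes k_i .
\end{align*}
Weights are linear forms on $\ha=\bigoplus_i\C h_i$, with $\alpha_j(h_i)=a_{ij}$, and $k_i$ acts
as $q_i^{h_i}$. For $\zeta\in\ha$ the operator $e^\zeta$ multiplies a vector of weight
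$\nu$ by $e^{\nu(\zeta)}$.
A subscript $J\subset I$ refers to the subdiagram $J$.
We write $M(\lambda)$ and $L(\lambda)$ for the Verma and the irreducible module, and $v_\lambda$
for a highest weight vector.
If $J$ is of finite type, an integrable module is a direct sum of finite dimensional
irreducible $U_J$-modules.
In rank one computations we drop the index $i$, also from $q_i$.

\subsection{The generalized $q$-Onsager algebra}

Let $O\subset U$ be the subalgebra generated by
\begin{align}\label{b}
b_i=(q_i-q_i^{-1})(f_i-q_i^{-1}e_ik_i^{-1}),\qquad
\Delta b_i=b_i\otimes k_i^{-1}+1\otimes b_i .
\end{align}
With $x=y+y^{-1}$ and $x'=y'+y'^{-1}$ set
\begin{align}\label{P}
P_n(x,x')=\prod_{j=1}^n\bigl(x-q^{n+1-2j}y'-q^{2j-n-1}y'^{-1}\bigr).
\end{align}
Two factors with opposite exponents combine into
\begin{equation}\label{pair}
\begin{split}
(x-uy'-u^{-1}y'^{-1})(x-u^{-1}y'-uy'^{-1})
&=x^2+x'^2-(u+u^{-1})xx'+(u-u^{-1})^2\\
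&=u^{-2}\prod_{\epsilon,\epsilon'=\pm1}(1-u\,y^{\epsilon}y'^{\epsilon'}).
\end{split}
\end{equation}
Thus $P_n$ is a polynomial in $x,x'$ and $P_n(x',x)=(-1)^nP_n(x,x')$.
We write $P^{(i)}_n$ when $q$ is replaced by $q_i$.
The next two lemmas are known; see \cite{Koo} for the first and \cite{BB,CLW,CKY} for the second.
We prove them in the form we need.

\begin{lemma}\label{le:char}
The characteristic polynomial of $b+x'k^{-1}$ on the $n$-dimensional module
$L(n-1)$ of $U_q(sl_2)$ is $P_n(x,x')$.
\end{lemma}

\begin{proof}
In the basis $v_+$, $v_-=fv_+$ of $L(1)$ we have
\begin{align}\label{ell}
b+x'k^{-1}=\begin{pmatrix}q^{-1}x'&q^{-1}-q\\ q-q^{-1}&qx'\end{pmatrix},\qquad
(1,y')(b+x'k^{-1})=\bigl(qy'+(qy')^{-1}\bigr)(1,y').
\end{align}
The same holds with $y'^{-1}$ in place of $y'$.
By (\ref{b}), the eigenvalues $y+y^{-1}$ on $E\otimes L(1)$ therefore arise from those on $E$
by $y\mapsto q^{\pm1}y$.
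Now use induction and $L(n-1)\otimes L(1)\simeq L(n)\oplus L(n-2)$.
\end{proof}

\begin{lemma}\label{le:rel}
Let $b_i^L$ and $b_i^R$ be left and right multiplication by $b_i$.
The defining relations of $O$ are
\begin{align}\label{rel}
P^{(i)}_{1-a_{ij}}(b_i^L,b_i^R)\,b_j=0\qquad(i\ne j).
\end{align}
If the monomials $f_{\bf i}$, for ${\bf i}$ in some set of words, form a basis of the subalgebra
generated by the $f_i$, then the corresponding monomials $b_{\bf i}$ form a basis of $O$.
\end{lemma}

\begin{proof}
Let $U$ act on itself by $u\triangleright a=\sum u_{(2)}aS^{-1}(u_{(1)})$. Then
\[
b_ia=b_i\triangleright a+(k_i^{-1}\triangleright a)b_i .
\]
One has $e_i\triangleright f_j=0$ and $f_i\triangleright(e_jk_j^{-1})=0$.
By the $q$-Serre relations, $f_j$ and $e_jk_j^{-1}$ each generate a copy of $L(-a_{ij})$
under $U_{\{i\}}$. Hence (\ref{rel}) follows from Lemma \ref{le:char} and the Cayley-Hamilton
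theorem over $\C[b_i^R]$.

By (\ref{pair}), the top degree part of (\ref{rel}) is the $q$-Serre relation.
So the $b_{\bf i}$ span the algebra defined by (\ref{rel}).
They are independent in $U$, because $b_{\bf i}v_\lambda\in M(\lambda)$ is a nonzero multiple of
$f_{\bf i}v_\lambda$ plus terms of lower degree in the $f$'s.
\end{proof}

For $y=y'=\pm q^{1/2}$ and $n\ge1$, one factor of (\ref{P}) vanishes.
Therefore $O$ has the two characters
\begin{align}\label{chi}
\chi_\pm(b_i)=\pm\kappa_i,\qquad \kappa_i=q_i^{1/2}+q_i^{-1/2}.
\end{align}
Characters of this sort appear in \cite{IK,BB}.

\section{A closed formula for all root systems}\label{sec:closed}

As in \cite{EV,BK} we start from embeddings of Verma modules.
The new point is to tensor the Verma module with $O$ itself, which brings in a second set of
generators.

\subsection{Polynomial identities}\label{ss:poly}

On $O\otimes M(\lambda)$ define
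\[
x_i=\Delta(b_i),\qquad x'_i(a\otimes v)=ab_i\otimes v .
\]
The two families commute with each other.
Each satisfies (\ref{rel}), since these relations are invariant under reversal of words.
So $O\otimes M(\lambda)$ is an $O\otimes O$-module.
For $a\in O$, the vector $x_{\bf i}(a\otimes v_\lambda)$ is a nonzero multiple of
$a\otimes f_{\bf i}v_\lambda$ plus terms of lower degree in the $f$'s.
By Lemma \ref{le:rel}, the module is therefore {\em free} on $1\otimes v_\lambda$.

Let $v\in M(\lambda)$ be a singular vector of weight $\nu$ with $n=\nu(h_i)+1\in\Z_{\ge1}$. We claim
\begin{align}\label{sing}
P^{(i)}_n(x_i,x'_i)(1\otimes v)=(q_i-q_i^{-1})^n\,1\otimes f_i^nv .
\end{align}
Indeed, $x_i$ acts on $\C[b_i]\otimes M(\lambda)$ as $1\otimes b_i+x'_i(1\otimes k_i^{-1})$.
Hence the difference of the two sides lies in $\bigoplus_{m<n}\C[b_i]\otimes f_i^mv$.
This space maps isomorphically onto the quotient $\C[b_i]\otimes L(n-1)$ of
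$\C[b_i]\otimes U_{\{i\}}v$. Both sides vanish in the quotient, the left one by Lemma \ref{le:char}.

Now let $I=\{i,j\}$ be of finite type, let $\lambda$ be dominant integral, and put $\rho(h_i)=\rho(h_j)=1$.
For either word in (\ref{ch}) set $n_k=2(\lambda+\rho,\gamma_k)/(\gamma_k,\gamma_k)$.
The vectors $f_{i_k}^{n_k}\cdots f_{i_1}^{n_1}v_\lambda$ are singular.
The last of them is the same for the two words, by the quantum Verma identities
\cite[Sec.39.3]{Lu}.
For both words the $\gamma_k$ run through all positive roots, so the scalars from
(\ref{sing}) have the same product.
Applying (\ref{sing}) repeatedly and using freeness, we find that
\begin{align}\label{verma}
P^{(i_l)}_{n_l}(x_{i_l},x'_{i_l})\cdots P^{(i_1)}_{n_1}(x_{i_1},x'_{i_1})\in O\otimes O
\quad\text{is the same for the two words.}
\end{align}

\subsection{The spectral parameter}

Return to general $I$. Suppose that $x_i,x'_i$ $(i\in I)$ lie in a unital Banach algebra, that
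$[x_i,x'_j]=0$ for all $i,j$, and that each family satisfies (\ref{rel}). Put
\begin{align}\label{D}
D_i(z)=\prod_{\epsilon,\epsilon'=\pm1}(q_iz\,y_i^{\epsilon}y_i'^{\epsilon'};q_i^2)_\infty,
\qquad R_i(z)=D_i(1)D_i(z)^{-1}.
\end{align}
By (\ref{pair}), $D_i(z)$ is a convergent product of polynomials in $z,x_i,x'_i$, so the $y_i,y'_i$ are
only notation. It is entire and $D_i(0)=1$.
Thus $R_i(z)$ is holomorphic near $z=0$. For matrices it is meromorphic on $\C$.
Using (\ref{pair}) with $u=q_i,q_i^3,\ldots,q_i^{2m-1}$, we get for large $m$
\begin{align}\label{special}
R_i(q_i^{2m})=q_i^{2m^2}P^{(i)}_{2m}(x_i,x'_i).
\end{align}

In (\ref{verma}) take $\lambda(h_i)=2m-1$ and $\lambda(h_j)=2m'-1$.
Then every $n_k$ is even and at least $2\min(m,m')$.
At the point $(z_i,z_j)=(q_i^{2m},q_j^{2m'})$ we have $z^{\gamma_k}=q_{i_k}^{n_k}$.
The scalars from (\ref{special}) again have the same product for the two words.
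Hence (\ref{ch}) holds at these points for all large $m,m'$.
Both sides of (\ref{ch}) are holomorphic near $(0,0)$.
The identity theorem, applied to one variable at a time, gives the following.

\begin{theorem}\label{th:closed}
For any symmetrizable generalized Cartan matrix and any two commuting representations of
$O$ in a Banach algebra, the operators $R_i(z)$ in (\ref{D}) satisfy Cherednik's equations (\ref{ch}).
In particular this holds on the tensor product of any two finite dimensional $O$-modules.
\end{theorem}

\begin{remark}
Up to a scalar, $D_i(z)^{-1}$ is the Mehler kernel of the continuous $q$-Hermite polynomials.
The value $R_i(0)=D_i(1)$ is a product of two theta functions, so these satisfy the braid relations.
For matrices it is invertible unless $y_iy'_i$ or $y_i/y'_i$ is an odd power of $q_i$ on the joint spectrum.
In type $A$, with $x'_i=\kappa_i$ and with $y_i$ generating a quantum torus, (\ref{D}) reduces to the
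Faddeev-Volkov solution \cite{FV}.
\end{remark}

\section{Solutions from quantum symmetric pairs}\label{sec:qsp}

\subsection{Coideals and their invariants}\label{ss:inv}

Let $(X,\tau)$ be a Satake diagram, that is, an admissible pair in the sense of \cite{Ko}.
Write $w_J$ for the longest element of a finite type subdiagram $J$, and set
\[
\Theta=-w_X\tau,\qquad \af=\{\zeta\in\ha\mid\Theta\zeta=-\zeta\},\qquad
J_i=X\cup\{i,\tau i\}\quad(i\notin X).
\]
Choose a set $I_\circ$ of representatives of those $\tau$-orbits in $I\setminus X$ for which $J_i$ is
of finite type.
The elements $r_i=w_{J_i}w_X$ $(i\in I_\circ)$ are Coxeter generators of the restricted Weyl group
$W^\circ$. The order of $r_ir_j$ is finite exactly when $J_i\cup J_j$ is of finite type.
See \cite[Sec.4]{RV}.

Below $J$ is always $\tau$-stable and contains $X$, and $\af_J=\af\cap\ha_J$.
For $i\in I_\circ$ the space $\af_{J_i}$ is a line, and each $\zeta\in\af$ decomposes as
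\begin{align}\label{dec}
\zeta=\zeta_0+\zeta_1,\qquad \alpha_j(\zeta_0)=0\ \ (j\in J_i),\qquad
\zeta_1\in\af_{J_i},\qquad r_i\zeta=\zeta_0-\zeta_1 .
\end{align}

We treat two kinds of right coideal subalgebras $B$ together.
Each comes with simple roots $\beta_i$ for $W^\circ$ and, for $J$ of finite type, with a lattice
$\Lambda_J$ of integral weights of $U_J$.

{\em The standard coideal} \cite[Sec.5]{Ko} is generated by $U_X$, by the $k_\mu$ with $\mu$ in the root
lattice and $\Theta\mu=\mu$, and by
\begin{align}\label{gen}
f_i+c_i\,T_{w_X}(e_{\tau i})k_i^{-1}\qquad(i\notin X).
\end{align}
Here $T_{w_X}$ is Lusztig's automorphism and the $c_i\neq0$ are any admissible parameters.
We put $\beta_i=\alpha_i-\Theta\alpha_i$, twice a simple restricted root.
The lattice $\Lambda_J$ consists of the $\nu$ such that $\Theta\nu=-\nu$ and
$(\nu,\gamma)/(\gamma,\gamma)\in\Z$ for all restricted roots $\gamma$ of $J$.
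It contains $\mu-\Theta\mu$ for every integral $\mu$.
It suffices to test the $\gamma$ proportional to simple roots, so $\nu\in\Lambda_J$ if and only if
$\nu$ restricts to an element of $\Lambda_{J_i}$ for each $i\in J\setminus X$.

{\em The model coideal} has $X=\emptyset$ and $\tau=\mathrm{id}$. It is generated by the elements
$b_i+\kappa_ik_i^{-1}=(\chi_+\otimes1)\Delta b_i$.
Here $\beta_i=\alpha_i$, and $\Lambda_J$ is the whole weight lattice.

The same generators define $B_J\subset B\cap U_J$.
A vector is {\em invariant} if $B_J$ acts on it by the counit.
By the coideal property, tensor products of invariants are invariant.
For the same reason, a $B_J$-linear map $\varphi:E\to E'$ of finite dimensional $U_J$-modules gives an invariant
\begin{align}\label{coev}
\eta=(\varphi\otimes1)\,\mathrm{coev}\in E'\otimes E^*,\qquad
\varphi(v)=(1\otimes\mathrm{ev})(\eta\otimes v).
\end{align}

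For $J$ of finite type let $\varrho\in\af_J$ be defined by $\alpha_i(\varrho)=1$ $(i\in J\setminus X)$.

\begin{lemma}\label{le:sph}
Let $J$ be of finite type and $\lambda$ dominant integral.
Then $L(\lambda)$ contains a nonzero $B_J$-invariant if and only if $\lambda\in\Lambda_J$.
The invariant is unique up to a scalar. Its highest and lowest weight components are nonzero,
and its weights lie in $\lambda+\sum_{i\in J\setminus X}\Z\beta_i\subset\Lambda_J$.
\end{lemma}

\begin{proof}
For the standard coideal the first sentence is Letzter's theorem \cite[Th.3.4]{Le}\footnote{
It is stated there for left coideals over $\overline{\C(q)}$. The Chevalley involution
and a field isomorphism $\overline{\C(q)}\simeq\C$ carry it to our setting.}.

For the model coideal, specialize $x'_i=\kappa_i$ in Section \ref{ss:poly}.
Then $M(\lambda)$ is a free $O_J$-module on $v_\lambda$, and each Verma submodule is generated over $O_J$
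by its singular vector. By (\ref{sing}),
\[
L(\lambda)\simeq O_J\Big/\sum_{i\in J}O_J\,P^{(i)}_{\lambda(h_i)+1}(b_i,\kappa_i).
\]
The character $\chi_+$ vanishes on this left ideal.
So there is a nonzero $B_J$-linear map $L(\lambda)\to\C$, and (\ref{coev}) gives an invariant in $L(\lambda)^*$
for every $\lambda$.

In either case, decompose an invariant into eigenvectors of $\varrho$. All components are $U_X$-invariant.
The lowest one is killed by every $f_i$.
The highest one is killed by every $T_{w_X}(e_{\tau i})$ with $i\in J\setminus X$, hence by every $e_i$.
Thus they are a lowest and a highest weight vector, which also proves uniqueness.
Finally, the generators of $B_J$ are homogeneous modulo $\sum\Z\beta_i$.
Together with uniqueness this gives the last claim.
\end{proof}

\subsection{The two boundary algebra}

Let $\omega$ be the involution $e_i\leftrightarrow f_i$, $k_i\mapsto k_i^{-1}$.
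Let $\delta$ be a Hopf automorphism that fixes $U_X$ and the $k_i$, and multiplies $e_i$ and $f_i$ by
$d_i$ and $d_i^{-1}$ for $i\notin X$. The numbers $d_i=d_{\tau i}\ne0$ will be chosen in Section \ref{ss:one}.
Then $B'_J=\delta\omega(B_J)$ is a left coideal subalgebra.
Lemma \ref{le:sph} shows that $-w_J$ preserves the dominant weights in $\Lambda_J$.
Hence the lemma holds for $B'_J$ as well.

For integrable $U_J$-modules $E,E'$, let $\Hc_J(E,E')$ be the set of functions
$\Phi:\af_J\to\Hom_\C(E,E')$ of the form
\begin{align}\label{Phi}
\Phi(\zeta)v=F(\eta\otimes v\otimes e^\zeta\eta').
\end{align}
Here $N,N'$ are integrable modules, $\eta\in N$ is $B_J$-invariant, $\eta'\in N'$ is $B'_J$-invariant, and
$F:N\otimes E\otimes N'\to E'$ is $U_J$-linear.
These sets are closed under sums and composition, as one sees from direct sums and tensor products of the $N,N'$.
We call $\Hc_J(E,E)$ the {\em two boundary algebra}, and omit $J$ when $J=I$.
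For finite dimensional $E$, (\ref{coev}) and its mirror image show that it contains
$\End_{B_J}(E)$ and $e^\zeta\,\End_{B'_J}(E)\,e^{-\zeta}$.

For $J$ of finite type, let $E^\circ_J$ be the span of the $U_X$-invariant vectors whose $U_J$-weight lies in $\Lambda_J$.
The {\em spherical part} of a $U$-module is
\[
E^\circ=\bigcap_{i\in I_\circ}E^\circ_{J_i}.
\]
It lies in every $E^\circ_J$. For the model coideal $E^\circ=E$.
Let $\Hom^\circ(E,E')$ be the span of the $U_X$-linear maps whose weight lies in $\Lambda_J$.
The word generic will mean outside the zeros of a nonzero exponential polynomial.

\begin{lemma}\label{le:span}
Let $J$ be of finite type and $E,E'$ finite dimensional.
For generic $\zeta\in\af_J$, the values $\Phi(\zeta)$ with $\Phi\in\Hc_J(E,E')$ fill $\Hom^\circ(E,E')$.
\end{lemma}

\begin{proof}
The values lie in $\Hom^\circ(E,E')$ by Lemma \ref{le:sph}.
Conversely, let $\varphi\in\Hom^\circ(E,E')$ have weight $\nu$.
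Choose dominant $\lambda,\mu\in\Lambda_J$ with $\mu-\lambda=\nu$ and with $\lambda(h_i)$, $\mu(h_i)$ large for all
$i\in J\setminus X$. Both vanish on $\ha_X$.
Let $N$ be the irreducible module with lowest weight vector $v_{-\lambda}$, and let $N'=L(\mu)$.

The module $N\otimes N'$ is generated by the weight vector $v_{-\lambda}\otimes v_\mu$.
The only relations are that $e_i^{\lambda(h_i)+1}$ and $f_i^{\mu(h_i)+1}$ kill it \cite[Sec.23.3]{Lu}.
By duality, any $U_X$-linear map $E\to E'$ of weight $\nu$ is thus of the form
$v\mapsto F_0(v\otimes v_{-\lambda}\otimes v_\mu)$ with $F_0$ being $U_J$-linear.
One of the two braidings sends $v_{-\lambda}\otimes v$ to $q^{\pm(\lambda,\mathrm{wt}\,v)}v\otimes v_{-\lambda}$,
and this diagonal factor commutes with $U_X$.
So there is a $U_J$-linear $F$ with
\begin{align}\label{prv}
F(v_{-\lambda}\otimes v\otimes v_\mu)=\varphi(v).
\end{align}
Take nonzero invariants $\eta\in N$ and $\eta'\in N'$, and let $\zeta=2t\varrho$. Then
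\[
e^{-t\varrho}\,\Phi(\zeta)\,e^{t\varrho}v=F(e^{-t\varrho}\eta\otimes v\otimes e^{t\varrho}\eta').
\]
After rescaling, this tends to $\varphi(v)$ as $t\to+\infty$, by Lemma \ref{le:sph}.
Let $\varphi$ run through a basis of $\Hom^\circ(E,E')$.
This space is stable under conjugation by $e^{t\varrho}$.
Hence the corresponding $\Phi(\zeta)$ form a basis for large $t$, and so for generic $\zeta$.
\end{proof}

\subsection{Rank one}\label{ss:one}

Fix $i\in I_\circ$ and $J=J_i$.
Then $\Lambda_J=\Z\varpi$ with $\varpi$ dominant, and $\beta_i$ restricts to $\varpi$ or $2\varpi$.
For $\zeta\in\af_J$ put
\[
t=e^{\varpi(\zeta)},\qquad z=e^{-\beta_i(\zeta)}.
\]
The module $L(m\varpi)$ is self-dual. Let $g_m$ be its invariant pairing and $\eta_m,\eta'_m$ its invariants.
The algebra $\Hc_J(\C,\C)$ is spanned by $\phi_m=g_m(\eta_m\otimes e^\zeta\eta'_m)$, $m\ge0$.
By Lemma \ref{le:sph}, $\phi_m$ is a Laurent polynomial in $t$ whose extreme terms are nonzero multiples
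of $t^{\pm m}$. Comparing degrees, we get $\Hc_J(\C,\C)=\C[\phi_1]$.

Changing $d_i$ rescales $t$ in $\phi_1$ and has no effect on the other rank one subdiagrams.
We choose each $d_i$ so that $t$ and $t^{-1}$ have equal coefficients in $\phi_1$. Then
\begin{align}\label{even}
\phi(\zeta)=\phi(-\zeta)\qquad\text{for all }\phi\in\Hc_J(\C,\C).
\end{align}
This is the rank one case of the Weyl group invariance of zonal spherical functions in \cite{Le}.

We now extend (\ref{even}) from scalars to vectors.
For a finite dimensional $U_J$-module $E$ and generic $\zeta$, define $A\in\End(E^\circ_J)$ by
\begin{align}\label{Adef}
A\,\Phi(\zeta)=\Phi(-\zeta)\qquad\text{for all }\Phi\in\Hc_J(\C,E).
\end{align}
The vectors $\Phi(\zeta)$ fill $E^\circ_J$ by Lemma \ref{le:span}.
To see that $A$ is well defined, suppose $\Phi(\zeta)=0$.
For any $\Psi\in\Hc_J(E,\C)$, (\ref{even}) gives
\[
\Psi(-\zeta)\Phi(-\zeta)=\Psi(\zeta)\Phi(\zeta)=0.
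\]
By Lemma \ref{le:span} the $\Psi(-\zeta)$ separate the points of $E^\circ_J$. Hence $\Phi(-\zeta)=0$.

Clearly $A$ is rational in $t$. It is enough to impose (\ref{Adef}) for irreducible $N,N'$.
Then the weights of $\eta$ lie in one class modulo $\beta_i$, and so do those of $\eta'$.
It follows that $A$ changes weights by multiples of $\beta_i$.
It also follows that $A$ is even in $t$ when $\beta_i=2\varpi$.
So $A$ is a rational function of $z$, which we denote by $A_i(z)$.

The definition gives $A_i(z^{-1})A_i(z)=1$.
Composing with elements of $\Hc_J(\C,E)$, we also get
\begin{align}\label{int1}
A_i(z)\Phi(\zeta)=\Phi(-\zeta)A_i(z)\ \text{ on }E^\circ_J,\qquad\Phi\in\Hc_J(E,E').
\end{align}
In particular $A_i(z)$ commutes with all $B_J$-linear maps.
It therefore extends to integrable modules by direct sums.

\begin{remark}
The operator $A_i(z)$ is never constant on $L(\varpi)$.
Let $\eta'_\pm$ be the extreme components of $\eta'_1$.
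If $A_i$ were constant, (\ref{Adef}) with $\Phi=e^\zeta\eta'_1$ would give $A_i\eta'_+=\eta'_-$.
Then (\ref{int1}) with $\Phi(\zeta)v=g_1(v\otimes e^\zeta\eta'_1)$ would give
$g_1(\eta'_+\otimes\eta'_-)=g_1(\eta'_-\otimes\eta'_+)$.
But the ratio of these numbers is $\pm q^{\pm(2\rho_J,\varpi)}\neq1$, where $2\rho_J$ is the sum of the positive roots of $J$.
\end{remark}

\subsection{General rank}

Let $E$ be an integrable $U$-module.
The operator $A_i(z)$ commutes with the projections onto the cosets of $\sum_{j\in J_i}\Z\alpha_j$,
since they are $U_{J_i}$-linear. So it changes $U$-weights by multiples of $\beta_i$.
As $\beta_i$ restricts to an element of every $\Lambda_{J_j}$, it preserves $E^\circ$.
In the same way it preserves $E^\circ_J$ for each $J\ni i$ of finite type.

Let $J\supset J_i$ be arbitrary, $\Phi\in\Hc_J(E,E')$ and $\zeta\in\af_J$.
In (\ref{dec}) the operator $e^{\zeta_0}$ is $U_{J_i}$-linear, so it can be absorbed into $F$.
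Thus $\zeta_1\mapsto\Phi(\zeta_0+\zeta_1)$ belongs to $\Hc_{J_i}(E,E')$, and (\ref{int1}) becomes
\begin{align}\label{int}
A_i(z_i)\,\Phi(\zeta)=\Phi(r_i\zeta)\,A_i(z_i),\qquad z_i=e^{-\beta_i(\zeta)}.
\end{align}

Suppose that $r_ir_j$ has finite order, so that $J=J_i\cup J_j$ is of finite type.
Form the two sides of (\ref{ch}) from $A_i,r_i,\beta_i$ in place of $R_i,s_i,\alpha_i$.
By (\ref{int}), both send $\Phi(\zeta)$ to $\Phi(w\zeta)$ for every $\Phi\in\Hc_J(\C,E)$.
Here $w$ is the longest element of $\langle r_i,r_j\rangle$.
On each finite dimensional $U_J$-summand these vectors fill $E^\circ_J$ for generic $\zeta$, by Lemma \ref{le:span}.
So the two sides agree.
Lemma \ref{le:span} with $E'=E$ and Schur's lemma give the uniqueness stated below.
We have proved the following.

\begin{theorem}\label{th:main}
Let $B$ be the standard coideal of any Satake diagram of symmetrizable Kac-Moody type, or the model coideal.
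Let $E,E'$ be integrable $U$-modules.
\begin{enumerate}
\item[(i)] The operators $A_i(z)$ $(i\in I_\circ)$ act on $E^\circ$ and are rational in $z$.
They form a unitary solution to Cherednik's equations for $W^\circ$ and the roots $\beta_i$.
\item[(ii)] They satisfy (\ref{int}) on $E^\circ$ for all $\Phi\in\Hc(E,E')$.
\item[(iii)] Let $I$ be of finite type and $E$ finite dimensional.
For generic $\zeta$ the algebra $\Hc(E,E)$ acts on $E^\circ$ as the full matrix algebra.
Hence (\ref{int}) with $E'=E$ determines $A_i$ up to a scalar.
\end{enumerate}
\end{theorem}

\subsection{Spectrum for the model coideal}\label{ss:model}

In rank one, normalize the pairing on $L(1)$ by $g_1(v_+\otimes v_-)=1$, so that $g_1(v_-\otimes v_+)=-q$.
From (\ref{ell}) and our choice of $d_i$ we get
\begin{align}\label{eta}
\eta_1=v_--q^{1/2}v_+,\qquad \eta'_1=v_++q^{1/2}v_-,\qquad\phi_1=-q(t+t^{-1}).
\end{align}
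By Lemma \ref{le:char}, $b+\kappa k^{-1}$ has the simple eigenvalues $q^{m+1/2}+q^{-m-1/2}$, $0\le m\le n$, on $L(n)$.
Since $A(z)$ commutes with all $B$-linear maps, it acts on the $m$th eigenspace of every module by one and the same scalar.

To find this scalar, use $L(1)^{\otimes m}$. There (\ref{Adef}) gives
\[
A(z)\,(v_++q^{1/2}z\,v_-)^{\otimes m}=(z\,v_++q^{1/2}v_-)^{\otimes m}.
\]
By (\ref{ell}), the covector $(1,q^{1/2})\otimes(1,q^{3/2})\otimes\cdots\otimes(1,q^{m-1/2})$ is a left eigenvector
for the $m$th eigenvalue. Pairing with it, we obtain
\begin{align}\label{spec}
A_i(z)=\prod_{j=1}^m\frac{z+q_i^j}{1+q_i^jz}
\qquad\text{on the eigenspace}\quad b_i+\kappa_ik_i^{-1}=q_i^{m+1/2}+q_i^{-m-1/2}.
\end{align}

This agrees with Theorem \ref{th:closed}.
Take $x_i=b_i+\kappa_ik_i^{-1}$ on a finite dimensional module and $x'_i=-\kappa_i$.
On the $m$th eigenspace, $D(z)=(-q^{m+1}z;q)_\infty(-q^{-m}z;q)_\infty$.
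Hence $R_i(z^{-1})$, divided by its value for $m=0$, equals (\ref{spec}).

\section{Commuting transfer matrices}\label{sec:tm}

Let $I$ be of affine type and $E$ finite dimensional.
By Theorem \ref{th:main} the products (\ref{word}) define operators $A_w(\zeta)$ on $E^\circ$ for $w\in W^\circ$, with
\begin{align}\label{cocycle}
A_{w'w}(\zeta)=A_{w'}(w\zeta)A_w(\zeta),\qquad
A_w(\zeta)\Phi(\zeta)=\Phi(w\zeta)A_w(\zeta).
\end{align}

Let $N$ be a finite dimensional module and $\check R_{N,E}:N\otimes E\to E\otimes N$ an intertwiner.
Let $N'$ be the dual of $N$ for which the pairing $\mathrm{ev}:N\otimes N'\to\C$ is $U$-linear.
Invariants $\eta\in N$ and $\eta'\in N'$ define the element
\begin{align}\label{dr}
{\bf t}(\zeta)v=(1\otimes\mathrm{ev})(\check R_{N,E}\otimes1)(\eta\otimes v\otimes e^\zeta\eta')
\end{align}
of $\Hc(E,E)$.
Sklyanin's double row transfer matrices \cite{Sk,AV} have this form.
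In that case $N$ is the tensor product of an auxiliary module with spectral parameter $u$ and its reflected copy.
The vectors $\eta,\eta'$ are the two $K$ matrices, written as in (\ref{coev}), and $e^\zeta$ twists one boundary.

Let $\Pi\subset W^\circ$ be the abelian subgroup of translations.
For $w\in\Pi$, the difference $w\zeta-\zeta$ is a multiple of the canonical central element.
That element is killed by all roots and acts as zero on finite dimensional modules.
Thus $A_{w'}(w\zeta)=A_{w'}(\zeta)$ and ${\bf t}(w\zeta)={\bf t}(\zeta)$.
Substitution into (\ref{cocycle}) yields the next result.

\begin{theorem}\label{th:tm}
For generic $\zeta$, the operators $A_w(\zeta)$ $(w\in\Pi)$ on $E^\circ$ commute with each other and with every
double row transfer matrix (\ref{dr}).
For any $w\in W^\circ$, the operator $A_w(\zeta)$ conjugates ${\bf t}(\zeta)$ into ${\bf t}(w\zeta)$ on $E^\circ$.
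\end{theorem}

\section{The $G_2$ reflection equation}\label{sec:g2}

\subsection{Matrix product form}\label{ss:mp}

Following \cite{Ku1}, we use the Fock space with $\langle m|m'\rangle=\delta_{m,m'}\prod_{j=1}^m(1-q^{2j})$ and
\begin{gather*}
\ap|m\rangle=|m+1\rangle,\quad\am|m\rangle=(1-q^{2m})|m-1\rangle,\quad
\oh|m\rangle=m|m\rangle,\quad\ok=q^{\oh+1/2},\\
|\xi\rangle=\sum_{m\ge0}\frac{|m\rangle}{(1-q)\cdots(1-q^m)},\qquad
\langle\xi|=\sum_{m\ge0}\frac{\langle m|}{(1-q)\cdots(1-q^m)}.
\end{gather*}
The boundary vectors satisfy
\begin{align}\label{bv}
{\bf a}^{\!\pm}|\xi\rangle=(1\mp q^{\mp1/2}\ok)|\xi\rangle,\qquad
\langle\xi|{\bf a}^{\!\pm}=\langle\xi|(1\pm q^{\pm1/2}\ok).
\end{align}
Put $[2]=q+q^{-1}$. In the bases $(v_+,v_-)$ of $L(1)$ and $(v,fv,f^2v/[2])$ of $L(2)$, with $v$ highest, set
\begin{align}\label{T}
T_{L(1)}=\begin{pmatrix}\ap&-\ok\\ \ok&\am\end{pmatrix},\qquad
T_{L(2)}=\begin{pmatrix}(\ap)^2&-[2]\ap\ok&\ok^2\\
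\ok\,\ap&1-[2]\ok^2&-\am\ok\\ \ok^2&[2]\ok\,\am&(\am)^2\end{pmatrix}.
\end{align}
Extend $T_{L(1)}$ to tensor powers by $T_{E\otimes E'}=T_{E'}T_E$, the product being taken on the Fock space.
A direct calculation shows that $T_{L(1)\otimes L(1)}$ fixes $v_+\otimes v_--qv_-\otimes v_+$ and acts on $L(2)$ by the
second matrix in (\ref{T}).
So $T$ commutes with the maps $\C\to L(1)^{\otimes2}\to\C$, which generate all morphisms between tensor powers.
Hence $T_E$ is defined for every finite dimensional $U_q(sl_2)$-module $E$, and it commutes with morphisms.

From (\ref{eta}), (\ref{bv}) and (\ref{T}) one checks on $L(1)$ that
\begin{align}\label{fix}
T\,\eta_1|\xi\rangle=\eta_1|\xi\rangle,\qquad
\langle\xi|\,T\eta'_1=\eta'_1\langle\xi|,\qquad
z^{\oh}\,T\,e^{\zeta}=e^{-\zeta}\,T\,z^{\oh}\quad(z=e^{-\alpha(\zeta)}).
\end{align}
The last relation then holds on every $E$.
By Lemma \ref{le:sph}, all invariants are sums of images of tensor powers of $\eta_1$ or $\eta'_1$ under morphisms.
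So the first two relations hold for all invariants $\eta,\eta'$.
It follows that the right side of the next formula sends $\eta\otimes e^\zeta\eta'$ to $\eta\otimes e^{-\zeta}\eta'$.
It also commutes with morphisms, so it satisfies (\ref{Adef}).
Thus, for the model coideal and $|z|<1$,
\begin{align}\label{mp}
A(z)=\frac{\langle\xi|z^{\oh}\,T_E|\xi\rangle}{\langle\xi|z^{\oh}|\xi\rangle}.
\end{align}

\subsection{The boundary vector solution}

Take $I=\{0,1,2\}$ of type $G^{(1)}_2$ with $q_0=q_1=q^3$ and $q_2=q$.
Its seven dimensional module $Y$ has a basis $v_1,\ldots,v_7$ on which the nonzero actions of the $f_i$ are
\begin{align*}
f_0&:\ v_6\mapsto v_1,\quad v_7\mapsto v_2,\\
f_1&:\ v_2\mapsto v_3,\quad v_5\mapsto v_6,\\
f_2&:\ v_1\mapsto v_2,\quad v_3\mapsto v_4,\quad v_4\mapsto[2]v_5,\quad v_6\mapsto v_7.
\end{align*}
Let $T^{(i)}$ be $T_Y$ for the subalgebra $U_{\{i\}}$, with $q$ replaced by $q_i$.

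Denote the standard basis of $(\C^2)^{\otimes3}$ by $(abc)$ with $a,b,c\in\{0,1\}$.
Let $u_1,\ldots,u_4$ satisfy $u_1u_2+u_3u_4=[2]$. Define $\iota:Y\to(\C^2)^{\otimes3}$ by sending $v_1,\ldots,v_7$ to
\[
(000),\quad(001),\quad(010),\quad u_1(100)+u_4(011),\quad(101),\quad(110),\quad(111).
\]
Let $p$ be its left inverse with $p(100)=u_2v_4/[2]$ and $p(011)=u_3v_4/[2]$.

Let $\check L$ and $\check J$ be the operators $L$ and $J$ of \cite[Sec.3]{Ku1}, each followed by the flip of its
first two tensor factors.
Then $\check L$ fixes $(00)$ and $(11)$. On $v_+=(01)$, $v_-=(10)$ it acts as $T_{L(1)}$ with $q$ replaced by $q^3$.
Let $\sigma$ interchange $0$ and $1$ in the first of the three factors.
Comparison of the entries listed there with (\ref{T}) gives
\begin{align}\label{dict}
\check J=\iota\,T^{(2)}p,\qquad
\check L_{23}=\iota\,T^{(1)}p+(1-\iota p),\qquad
\sigma\check L_{12}\sigma=\iota\,T^{(0)}p+(1-\iota p).
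\end{align}

Kuniba's solution acts on ${\bf V}^{\otimes3}$ with ${\bf V}=(\C^2)^{\otimes n}$.
In braid form it consists of the products of $n$ layers
\[
\check R(z)=\frac{\langle\xi|z^{\oh}\check L_{23}\cdots\check L_{23}|\xi\rangle}{\langle\xi|z^{\oh}|\xi\rangle},\qquad
\check G(z)=\frac{\langle\xi|z^{\oh}\check J\cdots\check J|\xi\rangle}{\langle\xi|z^{\oh}|\xi\rangle},
\]
where $\xi$ is taken with $q^3$ in the first formula.
His $G_2$ reflection equation is (\ref{g2}) for $R_1=\check R$ and $R_2=\check G$.
Define $\check R_0(z)$ like $\check R(z)$, with $\sigma\check L_{12}\sigma$ in place of $\check L_{23}$.
It is the same $R$ matrix, placed on the first two copies of ${\bf V}$ and conjugated by the spin flip.

Number the layers from the ket side and put $E=Y^{\otimes n}$. Let $\iota$ and $p$ act on every layer.
Then (\ref{mp}) and (\ref{dict}) give
\begin{align}\label{RG}
\check G=\iota A_2\,p,\qquad
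\check R\,\iota=\iota A_1,\quad p\,\check R=A_1p,\qquad
\check R_0\,\iota=\iota A_0,\quad p\,\check R_0=A_0\,p.
\end{align}
So any product of $\check R_0,\check R,\check G$ that contains a $\check G$ equals $\iota(\cdots)p$,
where the dots stand for the same product of $A_0,A_1,A_2$.

The translation subgroup is generated by $s_0s_1s_2s_1s_2s_1$ and its conjugate by $s_1$.
Their words are $(1,2,1,2,1,0)$ and $(2,1,2,1,0,1)$.
The null root vanishes on $\ha$, so $z_0=z_1^{-2}z_2^{-3}$, and (\ref{word}) produces
\begin{align*}
{\mathcal T}_1&=\check R_0(z_1^2z_2^3)\,\check R(z_1z_2^3)\,\check G(z_1z_2^2)\,
\check R(z_1^2z_2^3)\,\check G(z_1z_2)\,\check R(z_1),\\
{\mathcal T}_2&=\check R(z_1^{-1})\,\check R_0(z_1z_2^3)\,\check R(z_1^2z_2^3)\,
\check G(z_1z_2^2)\,\check R(z_1z_2^3)\,\check G(z_2).
\end{align*}
Each is a transfer matrix on $n$ sites with six $q$-boson auxiliary spaces.
Through (\ref{RG}), Theorems \ref{th:main} and \ref{th:tm} take the following form.

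\begin{theorem}\label{th:g2}
For every $n$, the pair $(\check R,\check G)$ satisfies (\ref{g2}) and has these properties.
\begin{enumerate}
\item[(i)] It is related by (\ref{RG}) to the operators $A_1,A_2$ on $Y^{\otimes n}$, which are diagonalized by (\ref{spec}).
\item[(ii)] For generic $\zeta$, the two boundary algebra of the model coideal of $U_q(G_2)$ acts irreducibly on $Y^{\otimes n}$.
Up to scalars, $A_1$ and $A_2$ are the only solutions of (\ref{int}).
\item[(iii)] One has $[{\mathcal T}_1,{\mathcal T}_2]=0$.
Both commute with $\iota\,{\bf t}(\zeta)\,p$ for every double row transfer matrix (\ref{dr}) of the
$G^{(1)}_2$ chain $Y^{\otimes n}$ with the model coideal.
\end{enumerate}
\end{theorem}

\begin{example}
On $L(1)$, (\ref{spec}) gives the eigenvalues $1$ and $(z+q)/(1+qz)$, and
\[
A(z)=\frac1{1+qz}\begin{pmatrix}(1+q)z&-q^{1/2}(1-z)\\ q^{1/2}(1-z)&1+q\end{pmatrix}.
\]
This matches the action on $(000),(001)$ for $n=1$ in \cite[App.B]{Ku1}.
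\end{example}

\subsection{The trace solution}

By (\ref{dict}), the trace solution of \cite{Ku1} is related in the same way to the operators
$A_i^{\mathrm{tr}}(z)=\mathrm{Tr}(z^{\oh}T_E)$ for $U_{\{i\}}$, $i=1,2$, up to normalization on weight spaces.
We now work with $U=U_q(G_2)$ and replace the two boundaries by a circle.
Let $\Hc^{\mathrm{tr}}$ be the algebra of the functions
\[
\Phi(\zeta)v=\sum_aF(n_a\otimes v\otimes e^\zeta n'_a).
\]
Here $\sum_an'_a\otimes n_a\in N'\otimes N$ is $U$-invariant and $F:N\otimes E\otimes N'\to E$ is $U$-linear.

These maps preserve weights.
Take $N,N'$ as in Lemma \ref{le:span} with $\mu=\lambda$, and let $\zeta=t\varrho$ with $t\to+\infty$.
The leading term of $\Phi(\zeta)$ is a nonzero multiple of (\ref{prv}).
Hence for generic $\zeta$ the values of $\Hc^{\mathrm{tr}}$ are all the weight preserving endomorphisms of $E$.

Decompose $\zeta$ as in (\ref{dec}) and let $e^{\pm\zeta_1}$ act on $N'$.
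The last relation in (\ref{fix}) and the cyclicity of the trace give
\[
\mathrm{Tr}(z_i^{\oh}\,T_{N'}T_ET_N)\,e^{\zeta_1}=e^{-\zeta_1}\,\mathrm{Tr}(z_i^{\oh}\,T_ET_NT_{N'}).
\]
The factor $T_NT_{N'}=T_{N'\otimes N}$ fixes $\sum n'_a\otimes n_a$.
Therefore $A_i^{\mathrm{tr}}$ satisfies (\ref{int}) for all $\Phi\in\Hc^{\mathrm{tr}}$.

It remains to see that $A_i^{\mathrm{tr}}$ is generically invertible.
At $z=0$ it equals $\langle0|T_E|0\rangle$.
On $L(1)^{\otimes m}$, consider its entry from the signs $\epsilon_1,\ldots,\epsilon_m$ to $\epsilon'_1,\ldots,\epsilon'_m$.
The entry vanishes unless all the occupation numbers $\frac12\sum_{l\le j}(\epsilon_l+\epsilon'_l)$ are nonnegative.
For $\epsilon'=-\epsilon$ it equals $\pm q_i^{m/2}$.
So after reversing the signs the matrix is triangular with nonzero diagonal.
Schur's lemma now gives our last result.

\begin{theorem}\label{th:tr}
For generic $\zeta$, the weight spaces of $Y^{\otimes n}$ are irreducible and pairwise inequivalent
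$\Hc^{\mathrm{tr}}$-modules.
The relation (\ref{int}) for $\Phi\in\Hc^{\mathrm{tr}}$ determines $A_1^{\mathrm{tr}}$ and $A_2^{\mathrm{tr}}$ up to a scalar
on each weight space.
\end{theorem}

\section{Summary}\label{sec:end}

Every Satake diagram yields a unitary trigonometric solution to Cherednik's equations for its restricted root system.
It is fixed by the single rule (\ref{Adef}).
For split diagrams, formula (\ref{master}) gives a solution for any pair of bounded representations of the Onsager algebra.
The two constructions meet at the model coideal, whose $G_2$ case is Kuniba's boundary vector solution.
The structure behind the $G_2$ reflection matrices is thus an algebra acting along the $n$ layers,
with two boundaries or on a circle.

Two limitations should be noted.
For a standard coideal, Theorem \ref{th:main} covers the spherical part $E^\circ$ only, and we have not treated its complement.
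Also, ${\mathcal T}_1$ and ${\mathcal T}_2$ carry no free spectral parameter of their own.
That parameter sits in the double row transfer matrices with which they commute.

\end{document}
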